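# Polynomial-Time Restoration and Separation of Sparse Signals up to the Uniqueness Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give deterministic polynomial-time algorithms that separate sparse components at the largest sparsity for which separation is possible at all. For the Fourier–identity pair of prime length $M$, the first algorithm recovers *every* superposition of $n_x$ sinusoids and $n_e$ spikes with $n_x+n_e\le M/2$, for arbitrary locations and complex amplitudes. Earlier efficient methods are confined to the square-root regime. In particular, a $k$-sparse vector can be recovered efficiently from *any* $2k$ of its Fourier coefficients. The second algorithm applies to every dictionary with rational or cyclotomic entries, whatever its coherence. It recovers almost all coefficient vectors on every identifiable support. Both algorithms tolerate noise and approximate sparsity, but only at an exponentially small level. For the Fourier–identity pair, we show that an exponential loss is unavoidable for any method.

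**Keywords:** sparse signal recovery, signal separation, square-root bottleneck, uncertainty principle, lattice reduction, Reed–Solomon codes

## 1. Introduction

We consider the task of estimating two sparse vectors $x$ and $e$ from
$$z=Ax+Be+n=Dw+n,\qquad D=[\,A\ \ B\,]\in\mathbb C^{M\times N},\quad w=\begin{bmatrix}x\\ e\end{bmatrix}.\tag{1}$$
The dictionaries $A$ and $B$ are deterministic, and $n$ is noise about which only a norm bound is known. The vectors $x$ and $e$ have $n_x$ and $n_e$ significant entries. The basic example is the *Fourier–identity pair*
$$D=[\,F\ \ I\,],\qquad F=\big(e^{2\pi \mathrm i jk/M}\big)_{j,k=0}^{M-1}.$$

Studer and Baraniuk [1] proved stable recovery guarantees for (1) under three levels of support knowledge. As they point out, guarantees of this kind meet the *square-root bottleneck*: they cover about $\sqrt M$ entries per component. For prime $M$, however, the Fourier–identity decomposition is unique up to $n_x+n_e\le M/2$ [7]. The question studied here is whether an efficient algorithm can reach this limit.

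### 1.1 Applications for the model (1)

- *Impulse noise and signal separation.* Neither support is known.
- *Clipping and in-painting.* The support of $e$ is known, but it cannot be chosen and may depend on $x$.
- *Compressive sensing.* The matrix $B$ is absent and $A$ has more columns than rows.

### 1.2 Contributions

**All signals.** For the Fourier–identity pair of prime length, we recover $w$ in polynomial time whenever
$$2\cdot\#\{\text{unknown locations}\}+\#\{\text{known locations}\}\le M$$
(Theorem 4). No algorithm can succeed under a weaker condition of this form.

**Almost all signals.** For any dictionary with rational or cyclotomic entries, we recover almost all coefficient vectors on each support on which unique recovery is possible (Theorem 2). This reaches $n_x+n_e=M-1$ for the Fourier–identity pair of prime length. It reaches $(1-\epsilon)M$ on random supports for the discrete cosine transform (DCT) or the Hadamard transform paired with the identity.

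The proofs have two ingredients. Lattice reduction converts a noisy observation with arbitrary complex amplitudes into exact algebraic data (Theorem 1). A rescaling of $[\,F\ \ I\,]$ then reduces, modulo a prime, to a direct sum of two Reed–Solomon codes, which allows the exact data to be decoded (Theorem 3).

These are results on computational complexity, not practical methods. The noise amplification in Theorem 4 is $2^{O(M^4)}$. Proposition 5 shows that $2^{\Omega(M)}$ is necessary when both sparsity levels are proportional to $M$.

### 1.3 Notation

For an index set $S$, the matrix $D_S$ consists of the columns $d_j$ with $j\in S$, and $V_S\subseteq\mathbb C^M$ is their span. The vector $w_S$ is the restriction of $w$ to $S$, padded with zeros when needed. Distances are Euclidean, and $\dagger$ denotes the pseudo-inverse. Columns are nonzero but need not be normalized.

Let $\omega=e^{2\pi\mathrm i/L}$ and $K=\mathbb Q(\omega)$. A number has *height at most $h$* if it equals $\sum_{l=0}^{L-1}a_l\omega^l$ with integers $a_l$ and $\sum_l|a_l|\le h$. A dictionary has *type $(L,h)$* if all its entries are given in this form. After scaling the columns:

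- rational matrices have $L=1$;
- the Fourier–identity pair has type $(M,1)$;
- the DCT–identity pair has type $(4M,2)$.

We write
$$\ell=M^2L\,\big(L+\log_2(Mh)\big).$$
The algorithms receive $z\in\mathbb Q(\mathrm i)^M$ and a rational tolerance $\eta>0$. Rounding of the observation counts as noise, so $w$ may be an arbitrary complex vector. *Polynomial time* means deterministic time polynomial in $M$, $N$, $L$, $\log h$, and the bit length of $(z,\eta)$. Constants in $O(\cdot)$ are absolute unless stated otherwise.

### 1.4 Synopsis

Section 2 reviews earlier work, and Section 3 states the algorithms and their guarantees. Section 4 gives lower bounds, Section 5 gives examples, and Section 6 concludes. The main proofs are in the appendices.

## 2. Relevant Prior Art

### 2.1 Recovery of all sparse signals

Finding a sparsest representation is NP-hard for general dictionaries [10]. For the Fourier–identity pair, the guarantees of [1–4] require $n_xn_e=O(M)$.

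For $\ell_1$-minimization this restriction is real, even when $M$ is prime. The periodized Gaussian is an eigenvector of $F$. It yields a null vector of the normalized dictionary with most of its $\ell_1$-mass on $O(\sqrt M)$ entries.

The closest algorithmic result is that of Dragotti and Lu [5]. They apply Prony's method to uncorrupted windows and find all representations with $n_xn_e<M/2$ in polynomial time. Kaltofen and Pernet [6] use uncorrupted arithmetic progressions in a related interpolation problem.

For prime $M$, Chebotarëv's theorem states that every minor of $F$ is nonzero. Equivalently, any $M$ columns of $[\,F\ \ I\,]$ are independent, which is Tao's uncertainty principle [7]. Candès, Romberg, and Tao [9, Thm. 1.1] deduced that any $2k$ Fourier coefficients determine a $k$-sparse vector, with recovery by combinatorial search. To our knowledge, no polynomial-time algorithm was known for arbitrary sample sets. Nor was one known for separating all signals with $n_x=n_e=M^{1/2+\epsilon}$.

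The explicit restricted isometries of [11, 12] pass the square-root bottleneck with bounded noise amplification. They are specially constructed matrices and give no guarantee for the Fourier–identity pair.

### 2.2 Recovery of typical sparse signals

Random supports allow larger sparsity levels [13, 14]. Chen et al. [15] recently obtained a small constant multiple of $M$ for $\ell_1$-recovery from subsampled unitary matrices. For Gaussian matrices, $\ell_1$-recovery stops at the Donoho–Tanner threshold [16]. Experiments show the same threshold for many deterministic dictionaries [17].

The information-theoretic limit is about one measurement per nonzero entry [18, 19]. Message passing attains it for specially designed random matrices [20]. Theorem 2 attains it without any design of the dictionary.

### 2.3 Lattice and algebraic methods

Lattice reduction [21] is the standard tool for finding integer relations [22]. Nguyen and Stern [23] used it to recover a hidden sublattice from its orthogonal lattice. Gamarnik, Kızıldağ, and Zadik [24] applied it to regression with coefficients from a known discrete set. In our setting the coefficients are continuous and unknown, and the discrete object is the *subspace* $V_S$. Testing which columns lie in a recovered subspace is the MUSIC principle [25].

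Reduction modulo $1-\omega$ is the central device in the proofs of Chebotarëv's theorem in [7, 8]. Lifting a decoder from a residue field is known for codes over $\mathbb Z/p^k\mathbb Z$ [26]. Theorem 3 builds on both ideas.

**Table 1.** Polynomial-time recovery conditions for the Fourier–identity pair. The last two columns assume that $M$ is prime.

| Known support | Earlier, all signals | Theorem 4, all signals | Theorem 2, almost all amplitudes |
|---|---|---|---|
| $e$ only | $2n_xn_e<M$ [1, 4] | $2n_x+n_e\le M$ | $n_x+n_e<M$ |
| none | $2n_xn_e<M$ [5] | $2n_x+2n_e\le M$ | $n_x+n_e<M$ |

## 3. Main Results

### 3.1 Subspace extraction: From noisy to exact data

The subspace $V_S$ is defined by linear equations whose coefficients have polynomially many bits. If $z$ is close to $V_S$, it nearly satisfies all of them. We therefore look for the low-height equations that $z$ nearly satisfies.

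Put $H=(Mh)^{M+1}$. For $a=(a_{jl})\in\mathbb Z^{ML}$, let $r(a)\in\mathbb Z[\omega]^M$ have entries $\sum_la_{jl}\omega^l$.

> **(SE)**
> 1. Compute Gaussian integers $\zeta_{jl}$ with $|\zeta_{jl}-\omega^lz_j/\eta|\le1$.
> 2. Compute an LLL-reduced basis $b_i=b(a_i)$ of the lattice of vectors $b(a)=(a,\operatorname{Re}a^T\zeta,\operatorname{Im}a^T\zeta)$, $a\in\mathbb Z^{ML}$. Let $b_i^*$ be its Gram–Schmidt vectors.
> 3. Let $J$ be the largest index with $\|b_J^*\|_2\le3H$, or $J=0$ if there is none. Return
> $$W=\{y\in\mathbb C^M:\ r(a_i)^Ty=0\ \text{ for all } i\le J\}.$$

**Theorem 1 (Subspace extraction).** *In polynomial time, (SE) yields a basis of $W$ consisting of vectors in $K^M$. For every dictionary of type $(L,h)$:*

1. *$W\subseteq V_S$ for every $S$ with $\operatorname{dist}(z,V_S)\le\eta$;*
2. *$\operatorname{dist}(z,W)\le2^{O(\ell)}\eta$.*

The proof is in Appendix A. By the first property, every vector in $W$ is an exact combination of the correct columns. By the second, these vectors suffice to explain $z$.

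### 3.2 Generic separation: Any dictionary, almost all amplitudes

Call $S$ *identifiable* if the columns of $D_S$ are independent and no other column of $D$ lies in $V_S$.

This condition is necessary for recovery. If it fails, we can eliminate or exchange a column. Every vector with support $S$ then has a second representation that is at least as sparse. The next theorem shows that the condition is also sufficient for efficient recovery of almost all vectors.

> **(GEN-SEP)** Run (SE). Return $\hat S=\{j:d_j\in W\}$ and $\hat w=D_{\hat S}^\dagger z$.

**Theorem 2 (Generic separation).** *There is an absolute constant $c$ with the following property. Let $D$ have type $(L,h)$, and let $S$ be identifiable. Suppose the entries of $w_S$ are independent and satisfy $\Pr(|w_j-u|\le t)\le\phi t$ for all $u\in\mathbb C$ and $t>0$. Let $0<\beta<1$ and*
$$\eta\le\beta\,\phi^{-1}\,2^{-c\ell}.$$
*Then, with probability at least $1-\beta$ over $w_S$, the following holds for every input $z$ with $\|z-D_Sw_S\|_2\le\eta$. The algorithm (GEN-SEP) runs in polynomial time and returns $\hat S=S$ and*
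$$\|\hat w-w_S\|_2\le\eta/\sigma_{\min}(D_S).$$

The proof is in Appendix B. The tolerance $\eta$ covers both the noise and the entries of $w$ outside $S$, and both may depend on $w_S$. The error bound is the one available to an oracle that knows $S$.

The hypothesis on $w_S$ holds for real or complex Gaussian entries. It also holds, with $\phi=2^b$, when arbitrary entries are perturbed independently and uniformly in $[-2^{-b},2^{-b}]$. The required precision is then polynomial in $b$. There is no conflict with [10], because the hard instances there have special coefficients.

### 3.3 Fourier separation: All supports, all amplitudes

Let $M$ be prime, $L=M$, and $D=[\,F\ \ I\,]$. For special amplitudes, $W$ may be as small as a line and need not contain any column. We then have to decode the vectors of $W$.

Let $S_0$ be a given, possibly empty, set of known locations. Call $S\supseteq S_0$ *admissible* if
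$$2\,|S\setminus S_0|+|S_0|\le M.\tag{2}$$

**Theorem 3 (Exact decoding).** *Suppose that $y\in K^M$ equals $Du$, where $u$ is supported on an unknown admissible set. Then $u$ is unique. It can be computed from $y$ and $S_0$ in time polynomial in $M$ and the bit length of $y$.*

The proof is in Appendix C. Combining the two steps gives the following algorithm.

> **(F-SEP)** Run (SE), and decode each basis vector of $W$ by Theorem 3. Let $\hat S$ be the union of $S_0$ and the supports found. Return $\hat w=D_{\hat S}^\dagger z$.

**Theorem 4 (Fourier separation).** *Let $M$ be prime and $z=[\,F\ \ I\,]w+n$, where $w\in\mathbb C^{2M}$ is arbitrary. Suppose that*
$$\|n\|_2+\sqrt M\,\|w-w_S\|_1\le\eta$$
*for some admissible $S$. Then (F-SEP) runs in polynomial time and returns $\hat S\subseteq S$ and*
$$\|\hat w-w\|_2\le C_M\,\eta,\qquad C_M=2^{O(M^4)}.$$
*If also $|w_j|>C_M\eta$ for all $j\in S\setminus S_0$, then $\hat S=S$.*

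The proof is in Appendix D. In the noiseless case, $O(M^4)+\log_2(1/\min_{j\in S\setminus S_0}|w_j|)$ binary digits of each sample after the point suffice to find the support exactly. Condition (2) covers all three levels of support knowledge in [1], as well as partial knowledge.

## 4. Limits on Sparsity and Noise Amplification

**Proposition 5.** *The following hold for the Fourier–identity pair of any length $M$.*

1. *If $2k+|S_0|>M$, then two distinct vectors, each with at most $k$ nonzero entries outside $S_0$, produce the same observation.*
2. *Let $1\le n_x,n_e\le M/2$. Suppose an estimator guarantees $\|\hat w-w\|_2\le C\eta$ for all $\eta>0$, all $w$ with at most $n_x$ sinusoids and $n_e$ spikes, and all $\|n\|_2\le\eta$. Then*
$$C\ge M^{-1/2}\,2^{\,n_xn_e/(2M)-1}.$$

The proof is in Appendix E. The second part is a form of the known ill-conditioning of contiguous Fourier submatrices; see [28].

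The first part shows that condition (2) is optimal. By the second, even an estimator with unlimited computing time cannot have polynomial noise amplification beyond $n_xn_e=O(M\log M)$. For $n_x=n_e=\lfloor M/4\rfloor$ the amplification is at least $2^{\Omega(M)}$. We do not claim that the exponent $M^4$ in Theorem 4 is sharp.

## 5. Application Examples

### 5.1 In-painting and declipping

Let $M$ be prime, and let $x$ be $k$-sparse. Suppose that $Fx$ is observed on an arbitrary set $\Omega$, and that up to $b$ of the observed samples are grossly wrong. Set the missing samples to zero, and let $S_0$ index the corresponding columns of $I$. Condition (2) becomes
$$|\Omega|\ge2k+2b.$$
For $b=0$, this is an efficient version of [9, Thm. 1.1]. The set $\Omega$ may depend on $x$, so a clipped signal can be restored as soon as $2k$ samples remain unclipped.

### 5.2 Composite lengths

Suppose that $M$ has a prime factor $p$. On each coset of the subgroup of order $p$, the observation is an instance of length $p$ with at most $n_x$ aliased frequencies and at most $n_e$ spikes. If $n_x+n_e\le p/2$, Theorem 4 recovers $e$ coset by coset, and $x$ follows by inverting $F$.

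A Dirac comb gives a null vector with $p+M/p$ nonzero entries. Hence this range is optimal within a factor of two whenever $p\ge\sqrt M$.

### 5.3 Random sign measurements

Let $D$ have independent uniform $\pm1$ entries, and fix $S$ with $|S|=k$. A subspace of dimension at most $k$ contains at most $2^k$ sign vectors. A union bound over the columns shows that $S$ is identifiable with probability at least $1-N2^{k-M}$.

By Theorem 2, a signal with continuous amplitudes can therefore be recovered in polynomial time, with probability at least $0.99$, from
$$M=k+\log_2N+O(1)$$
measurements of precision $O(M^2\log M)$ bits each (for constant $\phi$). For comparison, $\ell_1$-minimization needs on the order of $k\log(N/k)$ measurements.

### 5.4 Incoherent pairs of bases

**Proposition 6.** *Fix $\gamma>0$ and $\varepsilon_a,\varepsilon_b>0$ with $\varepsilon_a+\varepsilon_b<1$. Let $A$ and $B$ be unitary, with all entries of $A^HB$ of modulus $O(M^{-\gamma})$. Select the columns of $A$ and $B$ independently, with probabilities $\varepsilon_a$ and $\varepsilon_b$, respectively. The selected set is identifiable with probability tending to one as $M\to\infty$.*

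The proof is in Appendix F. Identifiability does not depend on column scaling, so the proposition applies to the Fourier, Hadamard, and DCT bases paired with the identity. The last of these is the pair used in the experiments of [1].

For these pairs, (GEN-SEP) separates typical signals up to $n_x+n_e=(1-\epsilon)M$, with no primality assumption. For real coefficients and equal densities, the Donoho–Tanner threshold is about $0.39M$.

## 6. Conclusions

At polynomial bit precision, the square-root bottleneck is not a computational barrier for spikes and sines of prime length. Every signal in the uniqueness range can be recovered efficiently. For generic amplitudes, the same holds for every rational or cyclotomic dictionary and every identifiable support.

Three questions remain open:

- the gap between the amplification factors $2^{\Omega(M)}$ and $2^{O(M^4)}$;
- efficient worst-case decoding up to the exact uniqueness limit for every composite length;
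- the sparsity that efficient algorithms can reach at moderate noise levels, about which our methods say nothing.

## Appendix A. Proof of Theorem 1

### A.1 Prerequisites

Heights add under addition and multiply under multiplication. A number of height at most $G$ is an algebraic integer with at most $L$ conjugates, each of modulus at most $G$. If it is nonzero, the product of its conjugates is a nonzero integer. Hence
$$|\alpha|\ge G^{-(L-1)}\qquad\text{for every }\alpha\ne0\text{ of height at most }G.\tag{A.1}$$

Let $Y$ be a nonsingular matrix of order at most $M$ whose entries have height at most $G$. All its minors have height at most $(MG)^M$. Cramer's rule and (A.1) give
$$\|Y^{-1}\|_2\le M(MG)^{ML}.\tag{A.2}$$

We use the following result of Lenstra, Lenstra, and Lovász [21]. From a basis of an integer lattice, one can compute in polynomial time a basis of the same lattice with
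$$\|b_i\|_2\le2^{(j-1)/2}\|b_j^*\|_2\qquad\text{for all }i\le j.\tag{A.3}$$

Linear systems over the number fields in this paper can be rewritten as rational systems of polynomial size, and so can be solved in polynomial time. This proves the claims about the running time and the basis of $W$.

The choice of $\zeta$ gives
$$\big|a^T\zeta-r(a)^Tz/\eta\big|\le\|a\|_1\qquad\text{for all }a\in\mathbb Z^{ML}.\tag{A.4}$$

### A.2 The subspace $W$ lies in $V_S$

Let $\rho=\dim V_S$. There is nothing to prove if $\rho=M$. Otherwise, choose a nonsingular $\rho\times\rho$ submatrix of $D_S$.

For each of the other $M-\rho$ rows, Cramer's rule gives a linear equation for $V_S$ that involves this row and the $\rho$ chosen rows. Its coefficients are signed $\rho\times\rho$ minors of $D$, where the empty minor is $1$. These $M-\rho$ equations are independent, so they define $V_S$. Each has the form $r(a)^Ty=0$ with
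$$\|a\|_1\le M(Mh)^M\le H.$$

Fix such an $a$. Since $\operatorname{dist}(z,V_S)\le\eta$, we have $|r(a)^Tz|\le H\eta$. By (A.4), $|a^T\zeta|\le2H$, and so $\|b(a)\|_2\le3H$.

A lattice vector whose last nonzero coefficient belongs to $b_j$ has norm at least $\|b_j^*\|_2$. By the definition of $J$, the vector $b(a)$ is therefore an integer combination of $b_1,\dots,b_J$. Consequently, $r(a)$ is an integer combination of $r(a_1),\dots,r(a_J)$. Every equation defining $V_S$ thus holds on $W$.

### A.3 Bounding the distance from $z$ to $W$

Put $G=3\cdot2^{ML}H$, and note that $ML\log(MG)=O(\ell)$. For $i\le J$, inequality (A.3) gives $\|b_i\|_2\le3H\,2^{ML/2}$. Using $\sqrt{ML}\le2^{ML/2}$ and (A.4), we obtain
$$\|a_i\|_1\le G,\qquad|r(a_i)^Tz|\le2G\eta.\tag{A.5}$$

If all $r(a_i)$ with $i\le J$ vanish, then $W=\mathbb C^M$ and we are done. Otherwise, let the rows of $R$ be a maximal independent subset of the $r(a_i)^T$, so that $W=\ker R$. Choose columns of $R$ that form a nonsingular matrix $Y$.

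Subtracting $Y^{-1}Rz$ from the corresponding coordinates of $z$ gives a point of $W$. By (A.2) and (A.5),
$$\operatorname{dist}(z,W)\le M(MG)^{ML}\cdot2\sqrt M\,G\eta=2^{O(\ell)}\eta.\qquad\blacksquare$$

## Appendix B. Proof of Theorem 2

Call $w_S$ *exceptional* if there is an $a\in\mathbb Z^{ML}$ with
$$\|a\|_1\le G,\qquad r(a)^TD_S\ne0,\qquad|r(a)^TD_Sw_S|\le3G\eta.\tag{B.1}$$

Fix an $a$ that satisfies the first two conditions. For some $j\in S$, the number $r(a)^Td_j$ is nonzero and has height at most $Gh$. By (A.1), its modulus is at least $(Gh)^{-L}$.

Condition on all entries of $w_S$ other than $w_j$. The last inequality in (B.1) confines $w_j$ to a disc of radius at most $3G(Gh)^L\eta$. A union bound over $a$ gives
$$\Pr(w_S\text{ is exceptional})\le(2G+1)^{ML}\cdot3G(Gh)^L\phi\eta=2^{O(\ell)}\phi\eta.$$
This is at most $\beta$ when $c$ is large enough.

Now let $w_S$ be non-exceptional, and let $\|z-D_Sw_S\|_2\le\eta$. By (A.5), for each $i\le J$,
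$$|r(a_i)^TD_Sw_S|\le2G\eta+G\eta.$$
Hence $r(a_i)^TD_S=0$ for all $i\le J$, which means $V_S\subseteq W$. Theorem 1 gives the reverse inclusion, so $W=V_S$.

Identifiability now yields $\hat S=S$. Finally, $\hat w-w_S=D_S^\dagger(z-D_Sw_S)$, which gives the error bound. The membership tests and the least-squares step are exact linear algebra over $K(\mathrm i)$ and take polynomial time. $\blacksquare$

## Appendix C. Proof of Theorem 3

Write $p=M$. We rescale $D$ so that its reduction modulo a prime is a Reed–Solomon parity-check matrix, and then lift the decoder.

### C.1 A valuation

The polynomial
$$g(t)=\frac{(1+t^2)^p-1}{t^2}=\sum_{i=1}^p\binom pi t^{2i-2}$$
has degree $d=2(p-1)$ and is Eisenstein at $p$. Hence $K'=\mathbb Q[t]/(g)$ is a field. It contains $K$ through the identification $\omega=1+t^2$.

As for any Eisenstein extension, the formula
$$v\Big(\sum_{i<d}a_it^i\Big)=\min_{i<d}\big(d\,v_p(a_i)+i\big)$$
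defines a valuation on $K'$, where $v_p$ is the $p$-adic valuation on $\mathbb Q$. On the ring $\{v\ge0\}$, the map $\sum a_it^i\mapsto a_0\bmod p$ is a homomorphism onto $\mathbb F_p$ with kernel $\{v>0\}$. We denote it by a bar. Both $v$ and the bar can be read off the coefficients.

We have
$$v(t)=1,\qquad\bar\omega=1,\qquad v(\omega^i-1)=2\quad(1\le i<p).\tag{C.1}$$
The last identity holds because $\omega^i-1\in it^2+t^4\mathbb Z[t]$. For a vector, $v$ denotes the least valuation of its entries.

### C.2 Factoring the Fourier matrix

Let $P_{ji}=\binom ji_\omega$, $0\le i,j<p$, be the Gaussian binomial coefficients. They satisfy
$$\binom{j+1}i_\omega=\binom j{i-1}_\omega+\omega^i\binom ji_\omega.$$
The matrix $P$ is lower triangular with unit diagonal, so both $P$ and $P^{-1}$ have entries in $\mathbb Z[\omega]$. Moreover, $\bar P_{ji}=\binom ji\bmod p$.

Induction on $j$ gives the Newton expansion
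$$X^j=\sum_i\binom ji_\omega\prod_{m<i}(X-\omega^m).$$
By the product formula for Gaussian binomial coefficients,
$$\prod_{m<i}(\omega^k-\omega^m)=\lambda_i\binom ki_\omega,\qquad\lambda_i=\omega^{i(i-1)/2}\prod_{m=1}^i(\omega^m-1).$$
Setting $X=\omega^k$ and using (C.1), we obtain
$$F=P\Lambda P^T,\qquad\Lambda=\operatorname{diag}(\lambda_i),\qquad v(\lambda_i)=2i.\tag{C.2}$$

### C.3 Reduction to two Reed–Solomon codes

Fix $s\in\{0,\dots,p\}$. Let $\Theta$ be the diagonal matrix with entries $t^{2s-1}/\lambda_i$ for $i<s$ and $1$ for $i\ge s$. Define
$$C=\Theta P^{-1}\,[\,t^{1-2s}F\ \ \ I\,]=[\,t^{1-2s}\Theta\Lambda P^T\ \ \ \Theta P^{-1}\,].$$
For $u=(x,e)$, the equation $y=Du$ is equivalent to
$$y'=Cu',\qquad y'=\Theta P^{-1}y,\qquad u'=(t^{2s-1}x,\ e).$$
The vectors $u$ and $u'$ have the same support.

Let $(\cdot)_i$ denote row $i$. Then
$$(C)_i=\begin{cases}\big[\,(P^T)_i\quad\ (t^{2s-1}/\lambda_i)\,(P^{-1})_i\,\big],&i<s,\\[2pt] \big[\,(\lambda_i/t^{2s-1})\,(P^T)_i\quad\ (P^{-1})_i\,\big],&i\ge s.\end{cases}$$
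By (C.2), the scalar factor has positive valuation in both cases. Therefore all entries of $C$ have nonnegative valuation, and $\bar C$ is block diagonal. Its first block consists of the first $s$ rows of $\bar P^T$. Its second block consists of the last $p-s$ rows of $\bar P^{-1}$.

Let $\mathrm{RS}_k\subseteq\mathbb F_p^p$ consist of the evaluations on $\mathbb F_p$ of the polynomials of degree less than $k$. The function $j\mapsto\binom ji$ is a polynomial of degree $i$ over $\mathbb F_p$. Hence the first $s$ columns of $\bar P$ span $\mathrm{RS}_s$.

It follows that the first block of $\bar C$ has kernel $\mathrm{RS}_s^\perp=\mathrm{RS}_{p-s}$, and the second has kernel $\mathrm{RS}_s$. Thus
$$\ker\bar C=\mathrm{RS}_{p-s}\oplus\mathrm{RS}_s.\tag{C.3}$$

These two codes have minimum distances at least $s+1$ and $p-s+1$. Write $S=X\cup E$, where $X$ indexes columns of $F$ and $E$ indexes columns of $I$. Then
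$$|X|\le s,\quad|E|\le p-s\quad\Longrightarrow\quad\bar C_S\text{ has independent columns}.\tag{C.4}$$

Taking $s=|X|$ recovers the theorem that any $p$ columns of $D$ are independent. Two admissible sets satisfy $|S\cup S'|\le|S|+|S'|-|S_0|\le p$. This proves the uniqueness of $u$.

Now let $S$ be an admissible set that supports $u$, and take
$$s=2|X\setminus S_0|+|X\cap S_0|.$$
By (2), we have $2|E\setminus S_0|+|E\cap S_0|\le p-s$. In particular, (C.4) applies.

The code $\mathrm{RS}_k$ can be decoded in polynomial time from $a$ errors and $b$ erasures whenever $2a+b\le p-k$ [27]. This gives the following subroutine.

> **(DEC)** Given $\bar Cf$, where $f\in\mathbb F_p^{2p}$ is supported on $S$, compute $f$.

To implement it, find any $f'$ with $\bar Cf'=\bar Cf$. By (C.3), the two halves of $f'-f$ are codewords. Decode each half of $f'$, treating the positions in $S_0$ as erasures. The subroutine uses $s$ and $S_0$, but not $S$.

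### C.4 Lifting the decoder

We maintain a set $T\subseteq S$, which is initially empty. Each round proceeds as follows.

1. Choose a set $U$ of $|T|$ rows such that $\bar C_{U,T}$ is invertible. This is possible by (C.4), and $C_{U,T}$ is then invertible too.
2. Compute $y^\circ=y'-C_TC_{U,T}^{-1}y'_U$. This vector vanishes on $U$.
3. If $y^\circ=0$, return $u'=C_{U,T}^{-1}y'_U$, supported on $T$.
4. Otherwise, multiply $y^\circ$ by a power of $t$ so that $v(y^\circ)=0$. Apply (DEC) to $\overline{y^\circ}$, and add the support of the result to $T$.

The output in step 3 is correct because $C_S$ has independent columns.

In step 4, we have $y^\circ=Cu^\circ$ for a nonzero vector $u^\circ$ supported on $S$. The vector $t^{-v(u^\circ)}u^\circ$ has nonzero reduction. By (C.4), so does its image under $C$. Hence $v(u^\circ)=v(y^\circ)=0$.

Thus $f=\overline{u^\circ}$ is nonzero, is supported on $S$, and satisfies $\bar Cf=\overline{y^\circ}$. The subroutine returns this $f$.

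If $f$ were supported on $T$, then $\bar C_{U,T}f_T=\overline{y^\circ}_U=0$, which would force $f=0$. So $T$ grows strictly and remains inside $S$. The procedure ends after at most $p+1$ rounds.

### C.5 Putting the pieces together

The entries of $C$ and $y'$ have polynomial bit length. Each round starts again from $C$ and $y'$, and only the set $T$ is carried over. Every round therefore takes polynomial time.

The correct $s$ is not known, so we try all $p+1$ values. We abandon a trial if a step fails or if it exceeds $p+1$ rounds. We accept an output $u$ only if $Du=y$ and $S_0\cup\operatorname{supp}(u)$ is admissible. The correct $s$ gives an accepted output, and by uniqueness every accepted output is correct. $\blacksquare$

## Appendix D. Proof of Theorem 4

The columns of $D$ have norm at most $\sqrt M$, so $\|z-Dw_S\|_2\le\eta$. We apply Theorem 1 with $L=M$ and $h=1$, for which $\ell=O(M^4)$.

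Each basis vector of $W$ lies in $K^M\cap V_S$. Theorem 3 finds its representation, which is supported on $S$. Hence $\hat S\subseteq S$ and $W\subseteq V_{\hat S}$. It follows that
$$\|z-D\hat w\|_2=\operatorname{dist}(z,V_{\hat S})\le\operatorname{dist}(z,W)\le2^{O(M^4)}\eta.$$

The matrix $D_S$ has independent columns. Applying (A.2) to a nonsingular square submatrix of order $|S|$ gives $\sigma_{\min}(D_S)\ge M^{-M^2-1}$. Since $\hat w-w_S$ is supported on $S$,
$$\|\hat w-w\|_2\le M^{M^2+1}\big(2^{O(M^4)}+1\big)\eta+\eta=2^{O(M^4)}\eta.$$

Finally, if $j\in S\setminus\hat S$, then $j\notin S_0$ and $|w_j|\le\|\hat w-w\|_2\le C_M\eta$. This proves the last assertion. $\blacksquare$

## Appendix E. Proof of Proposition 5

For the first part, choose sets $T$ and $T'$ of size at most $k$ with $|S_0\cup T\cup T'|\ge M+1$. Their union with $S_0$ supports a nonzero null vector. Write it as $w-w'$, with $w$ supported on $S_0\cup T$ and $w'$ supported on $T'$.

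For the second part, put $s=\lceil M/n_e\rceil$ and $m=\lfloor n_x/s\rfloor$. Then $m\ge n_xn_e/(2M)-1$.

Let $x$ be the $m$-fold convolution of the indicator of $\{0,\dots,s-1\}$. It has at most $n_x$ nonzero entries, and $(Fx)_0=s^m$. For $n_e\le|j|\le M/2$,
$$|(Fx)_j|\le|\sin(\pi j/M)|^{-m}\le\big(M/(2|j|)\big)^m\le(s/2)^m.$$

Let $e=-Fx$ on the $2n_e-1$ indices with $|j|<n_e$, and let $e=0$ elsewhere. Write $(x,e)=w-w'$, where both $w$ and $w'$ obey the sparsity bounds.

The observation $z=D(w+w')/2$ lies within $\frac12\sqrt M(s/2)^m$ of both $Dw$ and $Dw'$. Any estimate is at distance at least $s^m/2$ from $w$ or from $w'$. Hence $C\ge2^m/\sqrt M$. $\blacksquare$

## Appendix F. Proof of Proposition 6

Constants in this appendix may depend on $\gamma$, $\varepsilon_a$, and $\varepsilon_b$. Let $\varepsilon_j$ be the selection probability of column $j$, and put $\bar\varepsilon=\varepsilon_a+\varepsilon_b$.

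### F.1 Selecting the columns over time

Give column $j$ an independent arrival time that is uniform on $[0,1/\varepsilon_j]$. The columns that have arrived by time $1$ have the required distribution. At time $\tau\le1$, a column that is still waiting arrives at rate $\kappa_j=\varepsilon_j/(1-\tau\varepsilon_j)$.

Let $R$ be the orthogonal projector onto the orthogonal complement of the arrived columns, and put $Q=D^HRD$. Then $\|Q\|_2\le2$, and $Q_{jj}$ is the squared distance from $d_j$ to the span of the arrived columns. When column $j$ arrives, $Q_{ik}$ decreases by
$$y^j_{ik}=Q_{ij}Q_{jk}/Q_{jj}.$$
Since $D\operatorname{diag}(\varepsilon_j)D^H=\bar\varepsilon I$, we have
$$Q\operatorname{diag}(\varepsilon_j)\,Q=\bar\varepsilon\,Q.\tag{F.1}$$

Put $\delta_j=(1-\tau\bar\varepsilon)/(1-\tau\varepsilon_j)$ and $\bar\kappa=\bar\varepsilon/(1-\tau\bar\varepsilon)$. Then $\delta_j\ge1-\bar\varepsilon$ and $\dot\delta_j=(\kappa_j-\bar\kappa)\delta_j$.

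Define $Y_{ik}=Q_{ik}-\delta_i\mathbf 1_{i=k}$ if both $i$ and $k$ are waiting, and $Y_{ik}=0$ otherwise. Stop the process as soon as $\max|Y_{ik}|\ge(1-\bar\varepsilon)/2$. Before that time, $Q_{jj}\ge(1-\bar\varepsilon)/2$ for every waiting $j$.

Suppose that no stop occurs by time $1$. Then each selected column lies outside the span of its predecessors, and each unselected column lies outside the final span. The selected set is therefore identifiable.

### F.2 Bounding the probability of a stop

Fix an even integer $q>2/\gamma$, and let $\|\cdot\|_q$ denote the entrywise $\ell_q$-norm. We bound the drift of $\Phi=\|Y\|_q^q$. Setting the row and column of an arriving index to zero can only decrease $\Phi$.

For waiting $i$ and $k$, the remaining drift of $Y_{ik}$ is $-\Delta_{ik}$, where
$$\Delta_{ik}=\sum_{j\ne i,k}\kappa_jy^j_{ik}+\dot\delta_i\mathbf 1_{i=k}$$
and the sum runs over waiting $j$. For such $j$, write
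$$\kappa_j/Q_{jj}=\varepsilon_j/(1-\tau\bar\varepsilon)+\xi_j,\qquad|\xi_j|=O(|Y_{jj}|),$$
and set $\xi_j=0$ for the other indices. By (F.1),
$$\Delta_{ik}=\big(Q\operatorname{diag}(\xi)Q\big)_{ik}+\begin{cases}(\bar\kappa-\kappa_i-\kappa_k)\,Y_{ik},&i\ne k,\\ (\bar\kappa-\kappa_i)\,Y_{ii},&i=k.\end{cases}$$
The map $\xi\mapsto Q\operatorname{diag}(\xi)Q$ has norm at most $4$ for the entrywise $\ell_2$- and $\ell_\infty$-norms. By interpolation, the same holds for $\ell_q$. Hence $\|\Delta\|_q=O(\|Y\|_q)$.

Next, put $\sigma_{ik}=\sum_{j\ne i,k}|y^j_{ik}|^2$. Then $\sigma_{ik}=O\big(\sum_j|Q_{ij}|^2|Y_{jk}|^2\big)$. The matrix $(|Q_{ij}|^2)$ has row and column sums at most $4$, so $\|\sigma\|_{q/2}=O(\|Y\|_q^2)$.

By Taylor's formula and Hölder's inequality, the drift of $\Phi$ is at most
$$O\Big(\sum_{i,k}\big(|Y_{ik}|^{q-1}|\Delta_{ik}|+|Y_{ik}|^{q-2}\sigma_{ik}+\sigma_{ik}^{q/2}\big)\Big)=O(\Phi).$$
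Gronwall's inequality bounds the expectation of the stopped process at time $1$ by $O(\Phi(0))=O(M^{2-\gamma q})$, which tends to zero. At a stop, $\Phi\ge((1-\bar\varepsilon)/2)^q$. Markov's inequality completes the proof. $\blacksquare$
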